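\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{A series for the perimeter of an ellipse which converges as fast as its degree allows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{§1}
Many series have been given for the perimeter $L$ of the ellipse with semi-axes $a\ge b$. With
\[
\xi=\Big(\frac{a^2-b^2}{a^2+b^2}\Big)^2,\qquad h=\Big(\frac{a-b}{a+b}\Big)^2,
\]
Euler's series (\textit{Novi Comment.\ Petrop.}\ 18 (1774), 71--84) and the later and faster one of Ivory, also named after Gauss and Kummer, are
\[
\begin{aligned}
L&=\pi\sqrt{2(a^2+b^2)}\;\Phi(\xi), & \Phi(\xi)&={}_2F_1(-\tfrac14,\tfrac14;1;\xi),\\
L&=\pi(a+b)\,F(h), & F(h)&={}_2F_1(-\tfrac12,-\tfrac12;1;h).
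\end{aligned}
\]
Both are slow for flat ellipses. When they are cut off at degree $N$, their relative errors at $b=0$ are asymptotic to $1/(16N)$ and $1/(32N^2)$. Ramanujan's formula, analysed by Villarino (arXiv:math/0506384), and its recent refinements by Shankar (arXiv:2603.03373) and by Ayala-Raggi and Rend\'on-Mar\'in (arXiv:2510.16191) have a fixed accuracy. The arithmetic-geometric mean converges very quickly, but it extracts a new root at every step. It is a process of another kind, and no claim is made about it here.

\paragraph{§2}
We keep the factor in front of the series and the degree of its partial sums, but let these sums be rational functions. The best possible convergence can then be found with its exact constant. Put
\[
\chi=\Big(\frac{\sqrt a-\sqrt b}{\sqrt a+\sqrt b}\Big)^2,\qquad\text{so that}\quad \chi\le h\le\xi ,
\]
and let $R$ range over the quotients of two real polynomials of degree at most $N$. We shall prove that, uniformly in the integer $k\ge0$, as $m=2N-k\to\infty$,
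\begin{align}
\min_R\ \sup_{a>b\ge0}\ \chi^{-k}\,\Big|\frac{\pi(a+b)R(h)}{L}-1\Big|
&=2\pi\,e^{-2\pi\sqrt m}\,\big(1+O(m^{-1/2})\big),\tag{1}\\
\min_R\ \sup_{a>b\ge0}\ h^{-k}\,\Big|\frac{\pi\sqrt{2(a^2+b^2)}\,R(\xi)}{L}-1\Big|
&=\pi\,e^{-\pi\sqrt{2m}}\,\big(1+O(m^{-1/2})\big).\tag{2}
\end{align}
For $k=0$, (1) gives a series with relative error $(2\pi+o(1))e^{-2\pi\sqrt{2N}}$ over all ellipses, and shows that no series of this kind does better. For $k=N+1$ it gives a series which, for large $N$, is more accurate than both series of §1 on all non-circular ellipses at once. A nearly optimal series with explicit interpolation points is constructed in §§20--21.

\paragraph{§3}
The closest earlier results belong to the theory of rational approximation, where errors of the form $e^{-c\sqrt N}$ go back to Zolotarev and Newman. Andersson (\textit{J.\ Approx.\ Theory} 76 (1994)) and Pekarskii (\textit{Algebra i Analiz} 7:2 (1995)) found the order of best approximation for Cauchy transforms of power-like densities. Their results give the exponents in (1) and (2) for $k=0$, but not the constants. Stahl (\textit{Bull.\ Amer.\ Math.\ Soc.}\ 28 (1993); \textit{Acta Math.}\ 190 (2003)) found the constant for $x^\alpha$ on $[0,1]$, with remainder $o(1)$. His constant $4^{1+\alpha}|\sin\pi\alpha|$ vanishes for integer $\alpha$, and the singularities of the perimeter, $x\log x$ and $x^2\log x$, lie at just these exponents.

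The theorem of §17 covers the logarithmic case, has a remainder $O(m^{-1/2})$, and is uniform in $k$. To my knowledge all three features are new. The proof does not use Stahl's theorem, which comes out in sharper form in §22.

Several tools are borrowed. The error formula of §6 is Gonchar's, and its extremal form is found in Beckermann, Bisch and Luce (arXiv:2106.05098, §2). The reduction to Blaschke products is the method of Ganelius, Andersson and Pekarskii. The trial polynomial of §10 is modelled on those of Bernstein and Szeg\H{o}, and the comparison in §14 is the alternation argument of Chebyshev and de la Vall\'ee Poussin.

\paragraph{§4}
We first bring both series to a common form. Let $\alpha=1-p_1-p_2>0$. The function ${}_2F_1(p_1,p_2;1;1-x)$ is analytic off the half-line $x\le0$. Its value at $-t-i0$ exceeds that at $-t+i0$ by
\[
\frac{2\pi i\;t^\alpha}{\Gamma(p_1)\Gamma(p_2)\Gamma(\alpha+1)}\;{}_2F_1(1-p_1,1-p_2;\alpha+1;-t)
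\]
(\textit{NIST Digital Library of Mathematical Functions}, 15.2.3). Our two functions are bounded near $x=0$ and are $O(|x|^{3/4})$ at infinity. Subtracting $1$, dividing by $1-x$ and applying Cauchy's formula, we obtain
\begin{align*}
F(1-x)&=1+\int_0^\infty\frac{1-x}{1+t}\,\frac{w_F(t)\,dt}{x+t}, &
w_F(t)&=\frac{t^2}{8\pi}\,{}_2F_1(\tfrac32,\tfrac32;3;-t),\\
\Phi(1-x)&=1-\int_0^\infty\frac{1-x}{1+t}\,\frac{w_\Phi(t)\,dt}{x+t}, &
w_\Phi(t)&=\frac{t}{4\sqrt2\,\pi}\,{}_2F_1(\tfrac54,\tfrac34;2;-t).
\end{align*}
By Euler's integral, the two hypergeometric factors are averages over $0<r<1$ of $(1+tr)^{-3/2}$ and $(1+tr)^{-5/4}$. Both therefore lie between $(1+t)^{-2}$ and $1$.

\paragraph{§5}
Accordingly we consider, on $[0,1]$, any function
\[
f(x)=\Pi(x)+\int_0^\infty\Big(\frac{1-x}{1+t}\Big)^d\,\frac{w(t)\,dt}{x+t}.\tag{3}
\]
Here $d\ge1$ is an integer, $\Pi$ is a real polynomial of degree less than $d$, and for some $c,\alpha>0$ and some integer $K\ge0$
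\[
c\,t^\alpha(1+t)^{-K}\le w(t)\le c\,t^\alpha,\qquad \int_0^\infty\frac{w(t)\,dt}{(1+t)^{d+1}}<\infty .\tag{4}
\]
Let $v$ be positive and continuous on $[0,1]$, with $\log v(x)=O(\sqrt x)$. Throughout we write
\[
x=z^2,\qquad \chi=\frac{1-z}{1+z}\qquad(0\le z\le1);
\]
for $x=1-h$ this is the $\chi$ of §2. Let $\mathcal R_N$ consist of the real rational functions $P/Q$ with $\deg P\le N+d-1$ and $\deg Q\le N$. The quantity to be found is
\[
E(N,k)=\inf_{R\in\mathcal R_N}\ \sup_{0\le x<1}\frac{|f(x)-R(x)|}{v(x)\chi^k}.
\]
For brevity put
\[
\beta=2\alpha,\qquad j=\lfloor\alpha+\tfrac12\rfloor,\qquad \kappa=\alpha+\tfrac12-j\in[0,1).
\]
Fix $\sigma>0$ with $2\sigma<\min(1,\beta)$ and, if $\kappa>0$, also $2\sigma<\min(\kappa,1-\kappa)$. For a parameter $0<\delta\le1$ put
\[
\eta(r)=\min(1,\;r+\delta/r)^\sigma\qquad(r>0).
\]
Then
\[
\eta(r)\le\eta(z)\max(r/z,\,z/r)^\sigma,\tag{5}
\]
and $\log v(z^2)=O(\eta(z))$. Constants denoted by $C$ or implied by $O$ depend only on the data fixed here, unless a subscript says otherwise. They never depend on $\delta$, $k$, $z$, the degree or the interpolation nodes.

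\paragraph{§6}
Take $2n+d$ nodes $x_i\in[0,1]$, repetitions allowed, at most $j$ of them equal to $0$. Put $\omega(x)=\prod(x-x_i)$. By (4), the positive measure $w(t)\,dt/|\omega(-t)|$ has finite moments up to order $2n-1$. So there is a monic polynomial $Q$ of degree $n$ such that $Q(-t)$ is orthogonal to all lower degrees, and the zeros of $Q$ are negative. By orthogonality,
\[
e(x):=\frac{\omega(x)}{Q(x)}\int_0^\infty\frac{Q(-t)\,w(t)\,dt}{\omega(-t)(x+t)}
=\frac{\omega(x)}{Q(x)^2}\int_0^\infty\frac{Q(-t)^2\,w(t)\,dt}{\omega(-t)(x+t)} .
\]
When either expression is subtracted from (3), the pole of the integrand at $x=-t$ cancels. The first shows that $Q(f-e)$ is a polynomial. The second shows that $Q^2(f-e)$ has degree less than $2n+d$. Hence $R=f-e$ belongs to $\mathcal R_n$, and we call it the interpolant at the given nodes. If all nodes are positive, it is the only member of $\mathcal R_n$ that agrees with $f$ at them, with multiplicities. Indeed, the numerator of the difference of two such members has degree less than $2n+d$.

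Fix $x>0$. A real polynomial $p$ of degree at most $n$ with $p(x)=Q(x)$ has the form $p(-t)=Q(-t)+(x+t)S(t)$ with $\deg S<n$. On squaring, the mixed term drops out by orthogonality. Therefore
\[
|f(x)-R(x)|=\min_{\deg p\le n}\ \frac{|\omega(x)|}{p(x)^2}\int_0^\infty\frac{p(-t)^2\,w(t)\,dt}{|\omega(-t)|\,(x+t)},\tag{6}
\]
and the minimum is attained at $p=Q$.

\paragraph{§7}
To estimate (6) we pass to the half-plane $\operatorname{Re}\zeta\ge0$. For $z_1,\dots,z_M\in(0,1]$ put
\[
q(\zeta)=\prod_{i=1}^M(z_i+\zeta),\qquad B(\zeta)=\frac{q(-\zeta)}{q(\zeta)}=\prod_{i=1}^M\frac{z_i-\zeta}{z_i+\zeta}.
\]
We call $B$ a \emph{product of degree $M$}. Its modulus is at most $1$, and equals $1$ on the imaginary axis. A zero at $1$ contributes the factor $\chi$. The Schwarz--Pick lemma gives, for $r,z>0$,
\[
\frac{|B(z)-B(r)|}{|r-z|}\le\frac{1-B(z)B(r)}{r+z},\qquad |B'(r)|\le\frac1{2r}.\tag{7}
\]
Write
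\[
\langle\phi\rangle=\frac z\pi\int_{-\infty}^\infty\frac{\phi(iy)\,dy}{z^2+y^2}
\]
for the Poisson mean at $z$. Then $\langle\phi\rangle=\phi(z)$ whenever $\phi$ is analytic in the open half-plane, continuous in the closed one, and $O(|\zeta|^{1/2})$ at infinity. If $p$ is a real polynomial and $g(\zeta)=\zeta^\varrho p(\zeta^2)/q(\zeta)$ with $\varrho\ge0$, the substitution $t=y^2$ gives
\[
\frac{|q(z)q(-z)|}{p(x)^2}\int_0^\infty\frac{p(-t)^2\,t^{\varrho-1/2}\,dt}{(x+t)\prod(t+z_i^2)}
=\pi z^{2\varrho-1}|B(z)|\,\frac{\langle|g|^2\rangle}{g(z)^2}.\tag{8}
\]
The aim is to show that the last quotient, at its least, is nearly $2$.

\paragraph{§8}
For $\kappa>0$ let $d\nu(r)=\pi^{-1}\sin(\pi\kappa)\,r^{-\kappa}dr$ on $(0,\infty)$, so that $\int d\nu(r)/(\zeta+r)=\zeta^{-\kappa}$. Define
\[
U(\zeta)=\int_0^\infty\frac{q(\zeta)-q(-\zeta)B(r)}{\zeta+r}\,d\nu(r).
\]
The numerator vanishes at $\zeta=-r$, so $U$ is a real polynomial of degree less than $M$. For $\kappa=0$ let $U=q$. In both cases put
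\[
G_\pm(\zeta)=\zeta^\kappa\,\frac{U(\pm\zeta)}{q(\zeta)},\qquad u(iy)=e^{i\pi\kappa\sgn y}B(iy).
\]
The functions $G_\pm$ are bounded and analytic in the half-plane. On the imaginary axis $|u|=1$ and $G_-=u\,\overline{G_+}$. For $\kappa=0$ we have $G_+=1$ and $G_-=B$. For $\kappa>0$,
\[
G_+(\zeta)=1-\zeta^\kappa B(\zeta)\int\frac{B(r)\,d\nu(r)}{\zeta+r},\qquad
G_-(z)=z^\kappa\int\frac{B(z)-B(r)}{r-z}\,d\nu(r).\tag{9}
\]
Since $|\zeta+r|\ge(|\zeta|+r)/\sqrt2$, we have $|G_\pm(iy)|\le1+\sqrt2$ for every product $B$.

Suppose now that
\[
|B(z)|\le 2(\max v)\,(\delta/z)^\beta\qquad(0<z\le1).\tag{H1}
\]
Then $|B(r)|\le C\eta(r)^2$ for all $r>0$, and we claim that
\[
G_+(\zeta)=1+O(\eta(|\zeta|))\quad(\operatorname{Re}\zeta\ge0),\qquad G_-(z)=O(\eta(z))\quad(z>0).\tag{10}
\]
This is clear for $\kappa=0$. For $\kappa>0$, (5) and the choice of $\sigma$ give
\[
\int\frac{\eta(r)^2\,d\nu(r)}{z+r}\le Cz^{-\kappa}\eta(z)^2 .
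\]
This proves the first estimate. It also disposes of the range $r\notin[z/2,2z]$ in the second, because there $|r-z|\ge(r+z)/3$. In the remaining range $|B(z)-B(r)|$ is at most $C\eta(z)^2$, and by (7) at most $|r-z|/z$. It is thus at most $C\eta(z)\sqrt{|r-z|/z}$, and integration completes the proof of (10).

It follows that $u=G_-+O(\eta(|y|))$ on the imaginary axis. Also $\langle\eta(|y|)\rangle\le C\eta(z)$ by (5). Hence $\langle u\rangle=G_-(z)+O(\eta(z))=O(\eta(z))$, so that under (H1)
\[
\langle|1\pm u|^2\rangle=2+O(\eta(z)).\tag{11}
\]

\paragraph{§9}
From this the lower estimate of the error follows at once. Let all $2n+d$ nodes be positive, and let the zeros of $B$ be their square roots together with $K$ further zeros at $1$. By (4), (6) and (8),
\[
|f(x)-R(x)|\ge\pi c\,z^\beta|B(z)|\,\frac{\langle|g|^2\rangle}{g(z)^2},\qquad g(\zeta)=\frac{\zeta^{\alpha+1/2}Q(\zeta^2)}{q(\zeta)} .
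\]
In particular $\langle|g|^2\rangle$ is finite. So $g=O(|\zeta|^{1/2})$ at infinity, and $\langle g\rangle=g(z)$. Cauchy's inequality gives $\langle|g|^2\rangle\ge g(z)^2$, whence always
\[
|f(x)-R(x)|\ge\pi c\,z^\beta|B(z)|.\tag{12}
\]
Moreover $g=(-1)^ju\bar g$ on the imaginary axis, so $\langle g\,(1+(-1)^j\bar u)\rangle=2g(z)$. Cauchy's inequality and (11) now give, under (H1),
\[
|f(x)-R(x)|\ge\frac{2\pi c\,z^\beta|B(z)|}{1+C\eta(z)}.\tag{13}
\]

\paragraph{§10}
For the upper estimate take $d$ nodes at $1$, $j$ nodes at $0$, and the nodes $z_1^2,\dots,z_M^2$, where $j+M=2n$. In (6) use the polynomial defined by $p(\zeta^2)=U(\zeta)+U(-\zeta)$, whose degree is at most $n$. By (4), and by (8) with $\varrho=\kappa$,
\[
|f(x)-R(x)|\le\pi c\,z^\beta|B(z)|\,\frac{\langle|g|^2\rangle}{g(z)^2},\qquad g=G_++G_- .\tag{14}
\]
We must keep $g(z)$ away from zero. Suppose that
\[
\delta=\min z_i\qquad\text{and}\qquad |B(r)|\le\tfrac1{10}\quad(\delta\le r\le3).\tag{H2}
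\]
The condition at $r=3$ forces $M\ge4$. Put
\[
\lambda=\Big(\sum 1/z_i\Big)^{-1}\le\min(\delta,\tfrac14),\qquad Z=\max(z,2\lambda)\le1 .
\]
For $0<r<\delta$ we have $0<B(r)\le e^{-2r/\lambda}$. Therefore $B(z)\ge-\frac1{10}$ on $(0,1]$, and $|B(r)|\le\frac1{10}$ for $2Z\le r\le3Z$. If $\kappa>0$, then by (9)
\[
g(z)=z^\kappa\int\Big[\frac{1-B(z)B(r)}{r+z}+\frac{B(z)-B(r)}{r-z}\Big]d\nu(r).
\]
The bracket is never negative, by (7). For $2Z\le r\le3Z$ it is at least $\frac{9}{40Z}-\frac{1}{5Z}=\frac1{40Z}$. If $\kappa=0$, then $g=1+B\ge\frac9{10}$. In both cases
\[
g(z)\ge C^{-1}(z/Z)^\kappa\qquad(0<z\le1).\tag{15}
\]

\paragraph{§11}
Two inequalities result. First, under (H2) alone,
\[
|f(x)-R(x)|\le C\,Z^\beta|B(z)|\qquad(0<z\le1).\tag{16}
\]
If $j\ge1$, this follows from (14) and (15), because $|g(iy)|\le C$ and $\beta\ge2\kappa$.

If $j=0$, then $\beta=2\kappa-1$ and $\frac12<\kappa<1$. Since $|1-B(\zeta)|\le2|\zeta|/\lambda$ in the half-plane,
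\[
\Big|\frac{U(iy)}{q(iy)}\Big|\le\int\frac{|1-B(iy)B(r)|}{|iy+r|}\,d\nu(r)\le C\int\min\Big(\frac1\lambda,\frac1r\Big)d\nu(r)\le C\lambda^{-\kappa}.
\]
So $|g(iy)|\le C\min(1,|y|/\lambda)^\kappa$, which gives $\langle|g|^2\rangle\le Cz/Z$. Now (16) follows again from (14) and (15).

Secondly, under (H1) and (H2) together,
\[
|f(x)-R(x)|\le2\pi c\,z^\beta|B(z)|\,(1+C\eta(z))\qquad(\delta\le z\le1).\tag{17}
\]
Indeed $g=1+u+O(\eta(|y|))$ on the imaginary axis, so $\langle|g|^2\rangle=2+O(\eta(z))$ by (11). Also $g(z)=1+O(\eta(z))$ by (10), while $g(z)\ge C^{-1}$ by (15), since $Z\le2z$. Hence $g(z)^{-2}\le1+C\eta(z)$, and (14) gives (17).

\paragraph{§12}
It remains to find how many factors a product needs in order that $z^\beta|B(z)|$ be at most about $\delta^\beta$. Define
\[
\Lambda=\frac1\beta\log\frac{2^{1+\beta}}{\delta^\beta},\qquad \mu(\delta)=\frac{\beta\Lambda^2}{\pi^2};
\]
the answer will be $\mu(\delta)+O(1)$. Substitute $z=\sech s$, and regard $\eta$ as a function of real $s$. For a real parameter $A$ put
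\[
T(s)=\log\big(2(z/\delta)^\beta\big)=\beta(\Lambda-|s|)-\beta\log(1+e^{-2|s|}),
\]
\[
X=T+A\eta,\qquad V=\log(1+e^X),\qquad \theta(s)=\frac1\pi\int_{-\infty}^\infty V(\tau)\tanh(s-\tau)\,d\tau .
\]
The function $\theta$ is odd and analytic in the strip $|\operatorname{Im}s|<\pi/2$. It increases on the real axis, and $\operatorname{Im}\theta$ has the sign of $\operatorname{Im}s$. The function $V$ is Lipschitz, and $V$ and $V'$ decay exponentially. By the Plemelj--Privalov theorem, $\theta$ is therefore continuous on the closed strip, with
\[
\operatorname{Im}\theta(s\pm i\pi/2)=\pm V(s)\qquad(s\in\mathbb R).
\]
At the two ends of the strip it tends uniformly to $\pm\theta(\infty)=\pm\frac1\pi\int V$.

For $|s|\le\Lambda$ we have $V=\beta(\Lambda-|s|)+O_A(e^{-\sigma|s|}+e^{-\sigma(\Lambda-|s|)})$. For $|s|>\Lambda$ we have $V=O_A(e^{-\beta(|s|-\Lambda)})$. Inserting these in the integrals, we get for each fixed $D\ge0$
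\[
\theta(\infty)=\pi\mu(\delta)+O_A(1),\qquad \theta(\Lambda-D)=\pi\mu(\delta)+O_{A,D}(1).\tag{18}
\]
These estimates are uniform for bounded $A$. Since $\theta(\infty)$ increases strictly with $A$, we may move $A$ by less than $1$ and assume $\cos\theta(\infty)\ne0$.

\paragraph{§13}
The zeros of $\cos\theta$ in the strip are real and simple. They are the points $\pm s_i$ with $\theta(s_i)=(i-\frac12)\pi$, $i\ge1$. Let $B_A$ be the product with zeros $\sech s_i$. Its degree is $\mu(\delta)+O_A(1)$, and
\[
B_A(\sech s)=\prod_i\frac{\cosh s-\cosh s_i}{\cosh s+\cosh s_i}=\prod_i\tanh\frac{s-s_i}2\,\tanh\frac{s+s_i}2 .\tag{19}
\]
This function has the same zeros as $\cos\theta$, has modulus $1$ on the edges of the strip, and tends to $1$ at the ends. So $\log|2\cos\theta/B_A|$ is bounded and harmonic in the strip. On the edges,
\[
e^X\le2\sinh V\le2|\cos\theta|\le2\cosh V\le e^X+2 .
\]
Let $\mathcal P$ denote convolution with $1/(\pi\cosh s)$. Poisson's formula for the strip then gives, for real $s$,
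\[
\mathcal PX\le\log\Big|\frac{2\cos\theta}{B_A}\Big|\le\mathcal PX+\mathcal P\log(1+2e^{-X}).\tag{20}
\]
Here $\mathcal PT=T+O(e^{-|s|})=T+O(\eta)$, with a constant independent of $A$. By (5), $\eta$ changes by at most a factor $e^{|s-\tau|}$ between $s$ and $\tau$, so $\mathcal P\eta\ge\frac{2\log2}{\pi}\eta\ge\eta/3$. For $A>0$ the left half of (20) thus yields
\[
|B_A(z)|\le(\delta/z)^\beta e^{-(A/3-C)\eta(z)} .
\]
Renaming the parameter, we have proved the following.

\medskip\noindent
\emph{For every $A>0$ there is a product of degree at most $\mu(\delta)+O_A(1)$ whose modulus on $(0,1]$ is at most $(\delta/z)^\beta e^{-A\eta(z)}$.}

\paragraph{§14}
The same construction gives the converse. Let a product $B$ satisfy $|B(z)|\le(\delta/z)^\beta e^{A'\eta(z)}$ on $(0,1]$, and take $A$ negative. Since $2\sigma<\beta$, we have $\log(1+2e^{-X})\le C_A(\delta/z)^{2\sigma}$. Since $2\sigma<1$, applying $\mathcal P$ changes only the constant in this bound. Hence
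\[
\mathcal P\log(1+2e^{-X})\le(\delta/z)^\sigma\le\eta\qquad(0\le s\le\Lambda-D),
\]
for some $D$ depending only on $A$. At those points of this interval where $\theta\in\pi\mathbb Z$, the right half of (20) gives
\[
|B_A(z)|\ge(\delta/z)^\beta e^{(|A|/3-C)\eta(z)}>|B(z)|,
\]
provided $|A|$ is large enough in terms of $A'$. By (18) there are $\ell\ge\mu(\delta)-O_{A'}(1)$ such points. (If the interval is empty, $\mu(\delta)$ is bounded and the conclusion below is trivial.)

The signs of $B_A$ at these points alternate, so $B_A-B$ has at least $\ell-1$ positive zeros. Its numerator $q_A(-z)q(z)-q(-z)q_A(z)$ is an odd polynomial and is not identically zero. Therefore $2(\ell-1)\le\deg B_A+\deg B$, and we conclude as follows.

\medskip\noindent
\emph{A product whose modulus on $(0,1]$ is at most $(\delta/z)^\beta e^{A'\eta(z)}$ has degree at least $\mu(\delta)-O_{A'}(1)$.}

\paragraph{§15}
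We now combine the two parts. Put
\[
\varepsilon=2\pi c\,\delta^\beta=4^{1+\alpha}\pi c\;e^{-\pi\sqrt{\beta\mu(\delta)}}.\tag{21}
\]
Let $A\ge10$ be an integer, and take the product of §13. Move each zero smaller than $\delta$ up to $\delta$; this does not increase the modulus on $[\delta,1]$. Add $A$ zeros at $\delta$, and $A$ or $A+1$ zeros at $1$. Call the result $B_1$, and put $B=\chi^kB_1$. The choice between $A$ and $A+1$ is made so that $j+\deg B=2n$ is even.

Condition (H1) is clear. On $[\delta,1]$ the number $\rho=(\delta/z)^\beta$ is at most $\eta$, so $|B|\le\rho e^{-A\rho}\le1/A$. On $[1,3]$ we have $|B|\le2^{-A}$. Thus (H2) holds too.

Let $R$ be the interpolant of §10. For $\delta\le z\le1$, (17) gives
\[
|f-R|\le\varepsilon\chi^ke^{-A\eta}(1+C\eta).
\]
For $z\le\delta$ we have $Z\le z+2\delta/A$ and $|B_1|\le e^{-2Az/\delta}$, so (16) gives
\[
|f-R|\le C\varepsilon\chi^kA^{-\beta}.
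\]
The constants $C$ do not depend on $A$. We can therefore fix $A$ so large that both bounds are at most $\varepsilon v\chi^k$. Since $2n\le k+\mu(\delta)+O(1)$, there is a constant $C_1$ such that
\[
2N-k\ge\mu(\delta)+C_1\quad\Longrightarrow\quad E(N,k)\le\varepsilon .\tag{22}
\]

\paragraph{§16}
Conversely, let $2N>k$ and $E(N,k)\le\varepsilon$. The infimum is attained. To see this, normalise the denominators of a minimising sequence and pass to a convergent subsequence. The limit satisfies the bound except at finitely many points, and hence everywhere once common factors are cancelled.

Let $R=P/Q$ be a minimiser in lowest terms, and let $n\le N$ be least with $R\in\mathcal R_n$. Then $\deg Q=n$ or $\deg P=n+d-1$. So the map
\[
(P_1,Q_1)\mapsto P_1Q-PQ_1\qquad(\deg P_1\le n+d-1,\ \deg Q_1\le n)
\]
has a kernel of dimension one, and is onto the polynomials of degree less than $2n+d$.

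Suppose $f-R$ changed sign in $(0,1)$ only at $y_1,\dots,y_\ell$, with $k+\ell<2n+d$. Choose $P_1,Q_1$ so that $P_1Q-PQ_1=\pm(1-x)^k\prod(x-y_i)$ has the sign of $f-R$. The weighted error $(f-R)/(v\chi^k)$ is continuous on $[0,1]$. Replacing $R$ by $(P+\tau P_1)/(Q+\tau Q_1)$ with small $\tau>0$ would reduce its maximum modulus, which is impossible.

Hence $R$ is the interpolant at $2n+d$ positive nodes, $k'=\min(k,2n+d)$ of which are at $1$. The product of §9 is $B=\chi^{k'}B_1$, where $\deg B_1\le2N-k+d+K$. As $\chi^k\le\chi^{k'}$, (12) gives $|B_1|\le2v\,(\delta/z)^\beta$. So $B$ satisfies (H1), and (13) improves the bound to
\[
|B_1|\le(\delta/z)^\beta\,v\,(1+C\eta)\le(\delta/z)^\beta e^{C\eta}.
\]
By §14 there is thus a constant $C_2$ such that
\[
E(N,k)\le\varepsilon\quad\Longrightarrow\quad 2N-k\ge\mu(\delta)-C_2 .\tag{23}
\]

\paragraph{§17}
For large $m=2N-k$, choose $\delta$ in (22) so that $\mu(\delta)=m-C_1$, and in (23) so that $\mu(\delta)=m+C_2+1$. By (21), $E(N,k)$ lies between the values of $4^{1+\alpha}\pi c\,e^{-\pi\sqrt{\beta\mu}}$ at these two values of $\mu$. We have arrived at the following result.

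\medskip\noindent
\textbf{Theorem.} \emph{Let $f$ be given by (3) and (4), and let $v$ be as in §5. Then, uniformly in $k\ge0$, as $m=2N-k\to\infty$,}
\[
E(N,k)=4^{1+\alpha}\pi c\;e^{-\pi\sqrt{2\alpha m}}\,\big(1+O(m^{-1/2})\big).
\]

\paragraph{§18}
We return to the ellipse, for which $d=1$. For $f(x)=F(1-x)$ we have $\alpha=2$ and $c=1/(8\pi)$. Take $v(x)=F(1-x)/F(1)$, where $F(1)=4/\pi$. The relative error is the weighted error divided by $F(1)$, and the constant becomes
\[
64\pi\cdot\frac1{8\pi}\cdot\frac\pi4=2\pi .
\]
This proves (1).

For $f(x)=-\Phi(1-x)$ we have $\alpha=1$ and $c=1/(4\sqrt2\,\pi)$. Take $v(x)=\Phi(1-x)/\Phi(1)$, where $\Phi(1)=2\sqrt2/\pi$. Here $z=2ab/(a^2+b^2)$, so $(1-z)/(1+z)=h$, and the constant becomes
\[
16\pi\cdot\frac1{4\sqrt2\,\pi}\cdot\frac{\pi}{2\sqrt2}=\pi .
\]
This proves (2). In both cases $\log v=O(x\log(2/x))$ by §4, so $v$ is admissible.

Fix a rule for $k$ in terms of $N$, and let $R_N^*$ be the minimiser in (1). The series announced in §2 is then
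\[
L=\pi(a+b)\Big\{R_{N_0}^*(h)+\sum_{N>N_0}\big(R_N^*(h)-R_{N-1}^*(h)\big)\Big\},
\]
with $N_0$ any sufficiently large index.

\paragraph{§19}
Consider first the rule $k=N+1$. The partial sums are then exact for the circle, and for every ellipse their relative error is at most
\[
(2\pi+o(1))\,\chi^{N+1}e^{-2\pi\sqrt N},
\]
where the $o(1)$ does not depend on the ellipse. The series of §1 have terms of one sign after the first. Their relative errors are therefore at least constant multiples of $\xi^{N+1}N^{-2}$ and $h^{N+1}N^{-3}$. Since $\chi\le h\le\xi$, the new series is more accurate for all non-circular ellipses at once when $N$ is large.

If only the worst ellipse matters, take $k=0$. By (1), the least degree that secures a relative error $\epsilon$ for all ellipses, including the flat one $b=0$, is
\[
\frac1{8\pi^2}\log^2\frac{2\pi}{\epsilon}+O(1)\qquad(\epsilon\to0).
\]
The bounded term has not been evaluated. For $\epsilon=10^{-16}$ the main terms of the required degrees compare as follows:
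\[
\text{Euler } 6\cdot10^{14},\qquad \text{Ivory } 1.8\cdot10^{7},\qquad \text{formula (2) } 37,\qquad \text{formula (1) } 19 .
\]

\paragraph{§20}
The nodes of $R_N^*$ change with $N$. At a small cost one can instead use a single explicit sequence of nodes, so that each partial sum arises from the preceding one by adding two nodes. Let $\Delta=\pi/\sqrt8$, and let $\phi_l$ be the fractional part of $l\sqrt2$. List the numbers
\[
s=(i+\phi_l)\Delta,\qquad l=1,2,3,\dots,\quad i=0,1,\dots,l-1,
\]
in order of $l$, and for each $l$ in order of $i$. To each corresponds the node $x=\sech^2s$, that is, the ellipse with $a/b=e^{2s}$.

Take $x_1=1$ and $x_2=x_3=0$. Let $x_4,x_5,\dots$ run through the listed nodes, with further nodes at $1$ inserted at will. Let $R_N=P_N/Q_N$ be the interpolant of $F(1-x)$ at the first $2N+1$ nodes. By §6 the numerator of $R_N-R_{N-1}$ has degree at most $2N-1$ and vanishes at $x_1,\dots,x_{2N-1}$. (At $0$, note that the function $e$ of §6 is $O(x^2\log(2/x))$ for $N\ge1$.) So the $R_N$ are the partial sums of a series
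\[
\frac{L}{\pi(a+b)}=1+\sum_{N\ge1}c_N\,\frac{(x-x_1)\cdots(x-x_{2N-1})}{Q_{N-1}(x)\,Q_N(x)},\qquad x=\frac{4ab}{(a+b)^2}.\tag{24}
\]
Unlike Euler's, its coefficients are not all rational numbers. They are computed once and for all from the values of $F$ at the nodes, with derivatives at repeated nodes. For example, $F(1)=4/\pi$ and $F'(1)=1/\pi$ give
\[
R_1=1+\frac{(4-\pi)^2\,h}{\pi\,(1-(\pi-3)h)} .
\]
\emph{If $x_4,\dots,x_{2N+1}$ consist of $k$ nodes at $1$ and $m$ listed nodes, then for large $m$ and for every ellipse}
\[
\Big|\frac{\pi(a+b)R_N}{L}-1\Big|\le\chi^k\exp\big(-2\pi\sqrt m+C\log^2m\big).\tag{25}
\]
So (24) converges as soon as the whole list is used, and by (1) the term $-2\pi\sqrt m$ cannot be improved.

\paragraph{§21}
To prove (25) we apply (16), with $\beta=4$ and $B=\chi^kB_1$. Here $B_1$ has the $m$ zeros $\sech s$ from the list, and $\delta$ is the least of them. Let the rows $l=1,\dots,\ell$ be the complete ones, so that $\ell=\sqrt{2m}+O(1)$ and $\delta\le Ce^{-\ell\Delta}$.

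Consecutive points of the symmetric set $\{\pm s\}$ are at most $\Delta$ apart. This is ensured by row $\ell$ and, across the origin, by $\phi_1<\frac12$. The factorisation (19) therefore gives $|B_1|\le(\Delta/4)^2<\frac1{10}$ on $[\delta,1]$. On $[1,3]$ the $\ell$ zeros with $i=0$ make $|B_1|$ exponentially small. Thus (H2) holds for large $m$.

Put $\gamma(\tau)=\log\coth(|\tau|/2)$, whose integral over the line is $\pi^2/2$. Let $\tilde\gamma=\min(\gamma,\log\ell)$. It has total variation $2\log\ell$ and integral $\pi^2/2-O(1/\ell)$. By (19), $-\log|B_1(\sech s)|$ is at least the sum of $\tilde\gamma(s-\tau)$ over the points $\tau$ of the complete rows and their negatives.

For $0\le i<\ell$, the interval $[i\Delta,(i+1)\Delta)$ contains $\ell-i$ of these points, placed according to $\phi_{i+1},\dots,\phi_\ell$. Since $\sqrt2$ has bounded partial quotients, the number of them in any subinterval differs from its proportional share by $O(\log\ell)$. By Koksma's inequality, the sum of a function over them differs from $\ell-i$ times its mean by $O(\log\ell)$ times its variation. (For both facts see Kuipers and Niederreiter, \textit{Uniform Distribution of Sequences}, Chapter 2, Theorems 3.4 and 5.1.) Add these estimates over all the intervals and their reflections, using $\ell-i\ge\ell-|\tau|/\Delta$. For $0\le s\le\ell\Delta$ we obtain
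\[
-\log|B_1(\sech s)|\ge\frac1{\Delta^2}\int\tilde\gamma(s-\tau)\,(\ell\Delta-|\tau|)\,d\tau-C\log^2\ell
\ge4(\ell\Delta-s)-C\log^2\ell .
\]
For $s>\ell\Delta$ the final inequality is trivial. Since $z\le2e^{-s}$ and $Z\le z+2\delta$, it follows that
\[
Z^4|B_1(z)|\le\exp(-4\ell\Delta+C\log^2\ell).
\]
As $4\ell\Delta=2\pi\sqrt m+O(1)$ and $F\ge1$, (25) follows from (16).

\paragraph{§22}
Finally, the theorem applies to other functions than the perimeter. Take $v=1$, $k=0$ and $d=\lfloor\alpha\rfloor+1$. By Cauchy's formula, $x^\alpha$ with $\alpha$ not an integer has, up to sign, the form (3) with $w=\pi^{-1}|\sin\pi\alpha|\,t^\alpha$. For a positive integer $\alpha$, the same holds for $x^\alpha\log x$ with $w=t^\alpha$. The rational functions of degree at most $N$ lie between $\mathcal R_{N-d+1}$ and $\mathcal R_N$, and a bounded change of $N$ is absorbed by the remainder. The errors of best uniform approximation of degree $N$ on $[0,1]$ are therefore
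\begin{align*}
4^{1+\alpha}\pi\;e^{-2\pi\sqrt{\alpha N}}\big(1+O(N^{-1/2})\big)&\qquad\text{for } x^\alpha\log x,\quad \alpha=1,2,\dots,\\
4^{1+\alpha}|\sin\pi\alpha|\;e^{-2\pi\sqrt{\alpha N}}\big(1+O(N^{-1/2})\big)&\qquad\text{for } x^\alpha,\quad \alpha>0 \text{ not an integer}.
\end{align*}
The main term of the last formula is Stahl's, here obtained by another route and with a rate of convergence.

\end{document}
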